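\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem*{cor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}
\newcommand\bR{\mathbf{R}}
\newcommand\bC{\mathbf{C}}
\newcommand\bZ{\mathbf{Z}}
\newcommand\SI{\mathbf{S}}
\newcommand\dev{\mathbf{dev}}
\newcommand\clo{\mathrm{Cl}}
\newcommand\GL{\mathrm{GL}}
\newcommand\one{\mathbf{1}}

\begin{document}

\title[Radiant affine $n$-manifolds]{The decomposition of radiant affine
$n$-manifolds and cross-sections to the radial flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A radiant affine manifold is a manifold with charts to $\bR^n$ whose transition
maps are linear. Choi decomposed compact radiant affine $3$-manifolds into convex
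pieces and generalized affine suspensions, and deduced Carri\`ere's conjecture
that the radial flow has a total cross-section. We prove a decomposition theorem
in every dimension $n\ge3$, with $(n-2)$-convex pieces in place of convex ones.
Then we show that the conjecture fails in every dimension $n\ge5$, already on the
$n$-torus. The counterexample known before, due to Fried, has dimension six.
Finally, we prove the conjecture for closed $4$-manifolds with virtually
nilpotent holonomy, so that five is the least dimension of a counterexample in
this class.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

A basic problem about a geometric structure is to cut the compact manifolds
carrying it into pieces that can be understood. We study this problem for
\emph{radiant affine manifolds}, which are modeled on $(\bR^n,\GL(n,\bR))$. The
vector field $\sum x_i\,\partial/\partial x_i$ does not depend on the chart, and
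its flow is the \emph{radial flow}. Boundaries will always be tangent to this
flow.

A \emph{total cross-section} is a compact transverse hypersurface $\Sigma$ meeting
every flow line. It inherits a real projective structure, and the first return
map is a projective automorphism. The manifold can be rebuilt from these data
and is called a \emph{generalized affine suspension over} $\Sigma$
(see \cite[Proposition 3.2]{Ch01}). We take the existence of $\Sigma$ as the
definition of this term.

Carri\`ere \cite{Ca93} asked whether a cross-section always exists in dimension
three. Barbot \cite{Ba} found one in several cases. Choi \cite{Ch01} then proved
that a compact radiant affine $3$-manifold with empty or totally geodesic
boundary decomposes along totally geodesic tori and Klein bottles into convex
pieces and certain suspensions. With Barbot's results and a joint appendix, this
answered the question positively. (The tangency of the boundary was made explicit
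in \cite{Ch19}.) In the other direction, Fried constructed a closed
$6$-dimensional example with diagonal holonomy and no cross-section; we know it
from the reports in \cite{Ch01,Ch19,Go}. To our knowledge, dimensions four and
five were undecided, and the decomposition of \cite{Ch01} was known only in
dimension three.

Following \cite{Ca89,Ch99}, an affine manifold $M$ is \emph{$m$-convex} if, for
every $(m+1)$-simplex $T$ and facet $F$ of $T$, each affine immersion
$T-F^o\to M$ extends to $T$. The condition gets stronger as $m$ decreases, and
$1$-convexity amounts to convexity \cite[Theorem A.2]{Ch99}. We call a compact
real projective manifold \emph{concave affine} if its interior has a compatible
affine structure in which the open affine half-spaces cover a dense set. This is
essentially the notion of \cite{Ch99}. A manifold \emph{decomposes} along a
hypersurface into the completions of the components of the complement. Our main
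result is the following.

\begin{thm}\label{A}
Let $M$ be a compact radiant affine $n$-manifold, $n\ge3$, with empty or convex
boundary. Then $M$ decomposes canonically along finitely many disjoint closed
locally convex hypersurfaces, tangent to the radial flow, into
\begin{enumerate}
\item $(n-2)$-convex radiant affine manifolds with empty or convex boundary;
\item generalized affine suspensions over concave affine $(n-1)$-manifolds, or
over real projective manifolds covered by $\SI^{n-1}$, a closed hemisphere, or a
closed bihedron.
\end{enumerate}
Each point of the hypersurfaces lies in an open totally geodesic $2$-disk
contained in them. In particular, for $n=3$ they are totally geodesic tori or
Klein bottles.
\end{thm}

For $n=3$ and totally geodesic boundary this gives Theorem A of \cite{Ch01}
(see Remark \ref{three}). For general $n$, the decomposition of real projective
manifolds in \cite{Ch99} gives only $(n-1)$-convex pieces, and does not provide
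cross-sections for the other pieces.

In dimension three, the decomposition leads to a cross-section for $M$ itself.
This consequence does not extend to all dimensions.

\begin{thm}\label{B}
For every $n\ge5$, the torus $T^n$ has a radiant affine structure with diagonal
holonomy whose radial flow has no total cross-section. So does
$T^{n-1}\times[0,1]$, with totally geodesic boundary.
\end{thm}

\begin{thm}\label{C}
A closed radiant affine $4$-manifold with virtually nilpotent holonomy has a
total cross-section.
\end{thm}

Together with the three-dimensional theorem, these give a sharp statement.

\begin{cor}
Let $n\ge3$. Every closed radiant affine $n$-manifold with virtually nilpotent
holonomy has a total cross-section if and only if $n\le4$. The same holds for
radiant affine structures on $T^n$.
\end{cor}

Thus Carri\`ere's question for closed manifolds is decided in every dimension
except four. We have not settled dimension four when the holonomy is not
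virtually nilpotent. Nor do we know whether the hypersurfaces in Theorem \ref{A}
can be taken totally geodesic for $n\ge4$.

The proof of Theorem \ref{A} follows the plan of \cite{Ch99,Ch01}:
\begin{enumerate}
\item[(a)] Find a simplex detecting the failure of $(n-2)$-convexity.
\item[(b)] Blow up the cone over it by deck transformations to obtain a
crescent-cone.
\item[(c)] Cut out the unions of overlapping crescent-cones.
\item[(d)] Show that these unions cover suspensions.
\end{enumerate}
The obstacle in (b) is to find points far from the outer sides of the cone. In
\cite{Ch01} this ``claim'' takes three chapters of case analysis special to
dimension three. Lemma \ref{far} proves it in all dimensions by adding two
vectors. Step (d) needs a new argument as well, since the results of Barbot and
Choi used for it in \cite{Ch01} are three-dimensional. We use the multiplicative
ergodic theorem instead.

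Section \ref{prel} contains the preliminaries. Steps (a) and (b) are in
Section \ref{obtain}, step (c) is in Section \ref{decomp}, and step (d) is in
Section \ref{susp}. Theorems \ref{B} and \ref{C} are proved in Sections
\ref{tori} and \ref{four}. They use the description of manifolds with diagonal
or nilpotent holonomy by bricks, due to Smillie \cite{Sm} and Benoist
\cite{Be94,Be00}; see \cite{LR} for a recent account.

\section{Preliminary}\label{prel}

In this section we discuss convex sets in a cover of $M$, their ideal points, and
a criterion for the existence of a cross-section. The material is standard
(see \cite{Ca89,Ch99,Sc}).

Let $M$ be connected and as in Theorem \ref{A}. The hypothesis on the boundary
means that the charts take values in relatively open subsets of closed convex
cones with nonempty interior. Let $X\to M$ be a connected regular cover, with
deck group $\Gamma$, on which a developing map $\dev:X\to\bR^n$ is defined. Let
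$h:\Gamma\to\GL(n,\bR)$ be the holonomy, and let $d$ be a proper
$\Gamma$-invariant metric on $X$. The radial flow $\Phi_t$ is complete and
satisfies $\dev\circ\Phi_t=e^t\dev$. The image of $\dev$ misses the origin $O$
(\cite[Theorem 3.3]{FGH}, \cite[Section 2]{Ch19}).

A \emph{lift} of a set $C\subset\bR^n$ is a continuous section of $\dev$ over $C$.
Two lifts of a connected set that agree at one point are equal. Hence if lifts
of two convex sets meet, they agree over the whole intersection. Once a lift is
chosen, we denote its image by $C$ again. We write $\overline C$ for the closure
in $\bR^n$ and $\clo(C)$ for the closure in $X$.

A \emph{tiny ball} at $x\in X$ is a relatively compact open neighborhood $B$ of
$x$ that $\dev$ maps homeomorphically onto a convex, relatively closed subset of
a round open ball $U_B$ centered at $\dev(x)$. Every point has arbitrarily small
tiny balls. Note that $B$ is a component of $\dev^{-1}(U_B)$.

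\begin{lem}\label{convex}
\begin{enumerate}
\item If $C$ is a lifted convex set and $\clo(C)$ meets a tiny ball $B$, then the
lift extends over $\overline C\cap U_B$ and maps this set into $B$.
\item Let $C_j$ be lifted open convex cones with a common point in $X$. Suppose
that $\overline{C_j}$ converges to $C_\infty$ and that the common point develops
into $C_\infty^o$. Then $C_\infty^o$ has a lift, which agrees on each compact
subset with the lift of $C_j$ for large $j$.
\item A lifted compact convex set has a neighborhood in $X$ that is a lifted
convex set.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The set $C\cap U_B$ is connected, so it lifts into $B$. Also $\dev(B)$ is
closed in $U_B$.

(2) A compact convex subset of $C_\infty^o$ lies in $C_j$ for large $j$. If it
contains the common point, these lifts agree on it.

(3) The map $\dev$ is injective on a compact neighborhood of the set $C$.
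Intersect this neighborhood with the inverse image of the closed
$\epsilon$-neighborhood of $C$, for small $\epsilon$, and take the component
containing $C$. Its image is closed, connected and locally convex, hence convex
by the Tietze--Nakajima theorem.
\end{proof}

By (1), $\dev$ identifies $\clo(C)$ with a relatively open subset of
$\overline C$. The remaining points of $\overline C$ are the \emph{ideal points}
of $C$.

The rest of this section does not use the convexity of the boundary. Given a
homomorphism $u:\Gamma\to\bR$, choose a smooth function $f_u$ on $X$ with
$f_u\circ g=f_u+u(g)$ for $g\in\Gamma$. Then $f_u\circ\Phi_1-f_u$ descends to $M$.
Its integral against a flow-invariant probability measure $m$ does not depend on
$f_u$, and we denote it by $u(m)$. Suppose that $m$ is ergodic and that $x\in X$
lies over an $m$-typical point. Choose $g_t\in\Gamma$ so that $g_t\Phi_t(x)$ stays
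in a compact set. Birkhoff's theorem gives
\begin{equation}\label{birk}
u(m)=-\lim_{t\to\pm\infty}u(g_t)/t.
\end{equation}

\begin{lem}[Schwartzman \cite{Sc}]\label{crit}
If $u(m)>0$ for every ergodic $m$, then $M$ has a total cross-section. It is
covered by the space of flow lines of $X$.
\end{lem}

\begin{proof}
By ergodic decomposition and compactness, $u(m)$ has a positive lower bound over
all invariant $m$. So we may perturb $u$ to have cyclic image. There is $T>0$
with $f_u\circ\Phi_T>f_u$ everywhere, for otherwise longer and longer orbit
segments would give an invariant measure with $u(m)\le0$. The derivative of
$\int_0^Tf_u\circ\Phi_t\,dt$ along the flow has a positive lower bound. Its zero
set meets each flow line once and projects to a total cross-section.
\end{proof}

\begin{lem}\label{homog}
Let $Y\subset X$ be a Borel set invariant under $\Gamma$ and the flow. Let
$\varphi$ be a positive Borel function on $Y$ with
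$\varphi(g\Phi_tx)=e^{u(g)+t}\varphi(x)$. Then $u(m)=1$ for every ergodic $m$
carried by $Y/\Gamma$.
\end{lem}

\begin{proof}
The function $\psi=\log\varphi-f_u$ descends to $Y/\Gamma$, and
\[(f_u\circ\Phi_t-f_u)/t=1-(\psi\circ\Phi_t-\psi)/t.\]
By recurrence, the last quotient tends to $0$ along a sequence $t\to\infty$ at
almost every point.
\end{proof}

\section{Obtaining crescent-cones}\label{obtain}

In this section we show that if $M$ is not $(n-2)$-convex, then either $X$
contains a crescent-cone or the space of flow lines of $X$ is compact.

\begin{defn}
A \emph{quarter-space} is a set $\{w>0,\ z>0\}$, where $w$ and $z$ are independent
linear forms. A \emph{crescent-cone} is a lifted quarter-space whose face
$\{w=0,\ z\ge0\}$ consists of ideal points. A \emph{critical simplex} is an
$(n-1)$-simplex $T$, with a lift of $T^o$, whose affine span misses $O$ and whose
ideal set is nonempty and lies in the interior of one facet.
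\end{defn}

Let $T$ be a critical simplex with ideal set $K\subset F^o$, where $F$ is a facet.
Let $\ell$ be the linear form equal to $1$ on $T$, and let $C$ be the closed cone
over $T$. The flow extends the lift to the interior of $C$, and the ideal set of
$C$ is the closed cone over $K$. For $A\subset T-K$, let $\hat A\subset X$ be the
union of the flow lines through $A$.

The next lemma is the analog of Choi's claim \cite[Proposition 7.1]{Ch01}. The
idea of looking at points close to both the upper and the lower part of a cone
is taken from there.

\begin{lem}\label{far}
Let $A\subset T-K$ be compact, and let $[a,q)\subset T-K$ be a segment with
$a\in A$ and $q\in K$. Then $d(\cdot,\hat A)$ is unbounded on the union $Y$ of the
flow lines through $[a,q)$.
\end{lem}

\begin{proof}
Suppose that it is at most $D$. Put $A^+=\hat A\cap\{\ell\ge1\}$ and
$A^-=\hat A\cap\{\ell\le1\}$. The closed sets
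$Y^\pm=\{y\in Y: d(y,A^\pm)\le D\}$ cover $Y$. Now $Y$ is closed in $X$ and is
homeomorphic to a closed half-plane with boundary $\bR_+a$. So each compact set
is avoided by an arc in $Y$ from $ta\in Y^+$ to $t^{-1}a\in Y^-$, for some large
$t$. Such an arc meets $Y^+\cap Y^-$.

We obtain points $a_j^\pm\in A^\pm$ that leave every compact set, with
$d(a_j^+,a_j^-)$ bounded. Since $A$ is compact, $\ell(a_j^+)\to\infty$ and
$\ell(a_j^-)\to0$. After passing to a subsequence, there are $g_j\in\Gamma$ with
$g_ja_j^-\to x\in X$. The points $g_ja_j^+$ are then bounded in $X$, so the
vectors $h(g_j)a_j^+$ are bounded.

Consider the vectors
\[e_j=a_j^-+\frac{a_j^+}{\ell(a_j^+)}\in C.\]
A subsequence converges to a point of $A$. Hence these $e_j$ are eventually not
ideal, and they converge in $X$. On the other hand, $h(g_j)e_j\to\dev(x)$. Lemma
\ref{convex}(1), applied to $g_jC$ and a tiny ball at $x$, shows that
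$g_je_j\to x$. Since $\Gamma$ acts properly, the $g_j$ take finitely many values.
This is impossible, as $a_j^-$ leaves every compact set while $g_ja_j^-$
converges.
\end{proof}

To identify the limit of the blow-up we compare two nested simplices, as Choi
does for real projective manifolds in \cite[Theorem 4.6]{Ch99}.

\begin{prop}\label{cresc}
If $X$ contains a critical simplex, then it contains a crescent-cone.
\end{prop}

\begin{proof}
Shrink $T$ slightly, by a homothety centered in $F^o$, to a simplex $T'$ such that
$A=\overline{T-T'}$ misses $K$. Let $C'$ be the closed cone over $T'$. Write
$C=\{z\ge0,\ f_1\ge0,\dots,f_{n-1}\ge0\}$, where $z$ vanishes on $F$ and
$f_i\le\ell$ on $C$. There is $\delta\in(0,1)$ with $f_i\ge\delta\ell$ on $C'$.
Therefore
\begin{equation}\label{extend}
x,y\in C',\quad \ell(y)\le\ell(x),\quad z(x-\delta y)\ge0
\quad\Longrightarrow\quad x-\delta y\in C.
\end{equation}

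Apply Lemma \ref{far} to a segment in $F$ starting on $\partial F$. We get
non-ideal points $p_j$ in the cone over $F$ with $d(p_j,\hat A)\to\infty$. We may
assume that $g_jp_j\to p\in X$ for some $g_j\in\Gamma$. Then
\begin{equation}\label{leave}
\text{each compact subset of $X$ misses $g_j\hat A$ for large $j$.}
\end{equation}
Put $h_j=h(g_j)$, and let $z_j$ be the positive multiple of $z\circ h_j^{-1}$ of
norm one. After passing to a subsequence, $z_j\to z_\infty$, the cones $h_jC$
converge to a cone $C_\infty\subset\{z_\infty\ge0\}$, and the closed cones over
$h_jF$ converge to a cone $F_\infty$.

Let $B$ be a tiny ball at $p$. By \eqref{leave} and Lemma \ref{convex}(1), for
large $j$ the ball $U_B$ meets no facet of $h_jC$ except the cone over $h_jF$.
Thus $h_jC\cap U_B=\{z_j\ge0\}\cap U_B$, and this set lifts into $B$. As
$z_\infty(\dev(p))=0$, the cone $C_\infty$ contains a half-ball. Lemma
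\ref{convex}(2) gives a lift of $C_\infty^o$. By \eqref{leave}, each point of
$C_\infty^o$ lies in $h_jC'$ for large $j$.

Let $\Omega=C_\infty\cap\{z_\infty=1\}$, and let $x,y$ be interior points of
$\Omega$. By \eqref{extend}, one of $x-\delta y$ and $y-\delta x$ lies in $h_jC$
for infinitely many $j$, hence in $C_\infty$. So the segment $[x,y]$ can be
prolonged in $\Omega$, beyond one of its ends, by the fixed fraction
$\delta/(1-\delta)$ of its length. Consequently no line through $\Omega^o$ meets
$\Omega$ in a bounded set. Two supporting half-spaces of $\Omega$ with different
inward directions would produce such a line. Thus $\Omega$ is a half-space or the
whole hyperplane. In other words, $C_\infty$ is either a closed quarter-space with
a face in $\{z_\infty=0\}$, or the half-space $\{z_\infty\ge0\}$.

A point $y\in\partial C_\infty-F_\infty$ is a limit of boundary points of $h_jC$,
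and these lie in $h_j\hat A$ for large $j$. If $y$ were not ideal, a tiny ball at
$y$ would meet $g_j\hat A$ for large $j$ by Lemma \ref{convex}(1), contrary to
\eqref{leave}. So $y$ is ideal. Finally, $F_\infty$ lies in a closed half of the
hyperplane $\{z_\infty=0\}$, and ideal sets are closed. In the first case
$C_\infty^o$ is therefore a crescent-cone. In the second case a closed half of
$\partial C_\infty$ is ideal, and any quarter-space in $C_\infty$ with this face is
a crescent-cone.
\end{proof}

\begin{prop}\label{hopf}
Suppose that $M$ is not $(n-2)$-convex and that $X$ contains no critical simplex.
Then $\dev$ identifies $X$ with $W-\{O\}$, where $W$ is $\bR^n$, a closed
half-space, or a closed quarter-space. Moreover, $M$ is a generalized affine
suspension over a manifold covered by $W\cap\SI^{n-1}$.
\end{prop}

\begin{proof}
There is an $(n-1)$-simplex $T$, with a lift of $T^o$, whose ideal set $K$ is
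nonempty and lies in the interior of a facet $F$. As $T$ is not critical, it spans
a linear hyperplane. The flow extends the lift to the cone over $T^o$. So if $K$
contains $k\ne O$, then it contains $T\cap\bR_+k$. But this ray either enters
$T^o$, or lies in the span of $F$ and crosses $\partial F$. Hence $K=\{O\}$. The
cone over $T$ is then a closed half-hyperplane, bounded by the span $E$ of $F$,
and its only ideal point is $O$.

Let $D_\theta$, $\theta\in\SI^1$, be the closed half-hyperplanes bounded by $E$.
Call a lift of $D_\theta-\{O\}$ a \emph{page} if it agrees over $E-\{O\}$ with the
lift just found. Let $J$ be the set of $\theta$ for which a page exists; the page
is then unique. Let $x$ be a point of a page, not in $E$. By Lemma
\ref{convex}(3) and compactness, every $y\in X$ near $x$ is joined to all unit
vectors of $E$ by lifted segments, which depend continuously on their ends. The
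flow lines through these segments form a page containing $y$. Thus the pages vary
continuously and fill a neighborhood of $x$.

Let $B$ be a tiny ball at any point of $E-\{O\}$, and let $J_B$ be the set of
$\theta$ such that $D_\theta-E$ meets $\dev(B)$. This set is connected. It contains
$\overline J$ by Lemma \ref{convex}(1), and $J$ is open in it by the previous
paragraph. Suppose that $J\ne J_B$. Then an interval in $J$ has an endpoint
$\theta\notin J$. A thin convex sector with face $D_\theta$ lifts. Its ideal points
in $D_\theta$ form a closed cone, different from $\{O\}$, which meets $E$ only in
$O$. A translate of $E$ inside $D_\theta$ meets this cone in a nonempty compact
set. A large simplex in that translate, together with a vertex inside the sector,
spans a critical simplex. This is a contradiction.

So $J=J_B$, and $J$ is closed and connected. The union of the pages is therefore
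open and closed in $X$, and equals $X$. By the convexity of the boundary, it is a
sector $W-\{O\}$ of the stated form.

Since $\Gamma$ acts properly and cocompactly, some $g\in\Gamma$ moves the compact
connected set $W\cap\SI^{n-1}$ into $\{|x|>1\}$. Then $\langle g\rangle$ acts
cocompactly on $X$, and $u=\log|\det h|$ is positive on $g$. Taking
$g_t\in\langle g\rangle$ in \eqref{birk} gives $u(m)>0$ for every ergodic $m$.
Lemma \ref{crit} completes the proof.
\end{proof}

\section{The decomposition}\label{decomp}

We now cut $M$ along the boundaries of the unions of overlapping crescent-cones.
The arguments adapt those for crescents in \cite{Ch99} and \cite{Ch01}.

Let $X$ be the universal cover of $M$. If $X$ is itself a lifted convex set, then
$M$ is $(n-2)$-convex and we do not cut. We assume from now on that it is not.

\begin{lem}\label{overlap}
Let $R_i=\{w_i>0,\ z_i>0\}$, $i=1,2$, be crescent-cones with ideal faces
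$\alpha_i\subset\{w_i=0\}$. If they meet in $X$, then $w_1$ is a positive multiple
of $w_2$.
\end{lem}

\begin{proof}
Suppose not. The two lifts agree over $P=R_1\cap R_2$, so $\alpha_1$ misses $R_2$
and $\alpha_2$ misses $R_1$ in $\bR^n$. Hence a facet of $P$ contained in
$\{w_1=0\}$ is also contained in $\{z_2=0\}$, and similarly with the indices
exchanged. Thus $P=\{z_1>0,\ z_2>0\}$, and $w_1,w_2$ are nonnegative combinations
of $z_1,z_2$.

It follows that $R_1\cup R_2$ is a sector of angle less than $2\pi$ with faces
$\alpha_1$ and $\alpha_2$. Both faces are ideal, so the sector equals $X$. As $X$ is
not convex, the angle exceeds $\pi$. The open half-hyperplane opposite to
$\alpha_1$ is then a closed subset of $X$, invariant under a subgroup $\Gamma'$ of
index at most two. It is contractible, as is $X$. So the closed $n$-manifold
$X/\Gamma'$ is homotopy equivalent to an $(n-1)$-manifold. This contradicts
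$H_n(X/\Gamma';\bZ/2)\ne0$.
\end{proof}

Let $\Lambda$ be a component of the union of all crescent-cones in $X$. It is open
and flow-invariant, and $\Gamma$ permutes these components. By Lemma
\ref{overlap}, all crescent-cones in $\Lambda$ have their ideal faces in one
hyperplane $\{w=0\}$, with $w>0$ on $\Lambda$. Let $S_\Lambda$ be the frontier of
$\clo(\Lambda)$ in $X$.

Suppose that a crescent-cone $R=\{w>0,\ z>0\}$ meets a tiny ball $B$. Its ideal
face misses $U_B$ by Lemma \ref{convex}(1), so
\begin{equation}\label{cap}
\dev(R\cap B)=U_B\cap\{z>0\}.
\end{equation}
Hence $K_\Lambda=\dev(B-\Lambda)$ is convex. If the center $x$ of $B$ lies in
$\clo(\Lambda)-\Lambda$, choose crescent-cones $\{w>0,\ z_j>0\}$ in $\Lambda$
approaching $x$, with $z_j$ converging to a nonzero form $z$. Then $z(x)=0$, and
\begin{equation}\label{half}
\Lambda\cap B\ \text{ contains the open half-ball }\ U_B\cap\{z>0\}.
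\end{equation}
These facts have the following consequences.
\begin{enumerate}
\item The sets $\Lambda$ form a locally finite family. Indeed, by \eqref{cap},
each one that meets the concentric ball of half the radius occupies a definite
volume in $B$. So the stabilizer $\Gamma_\Lambda$ acts cocompactly on
$\clo(\Lambda)$.
\item $S_\Lambda$ misses $\partial X$. For if $x\in\partial X\cap\clo(\Lambda)$,
then \eqref{half} and convexity force $\dev(B)$ to be a half-ball, and so
$B\subset\clo(\Lambda)$.
\item Near a point of $S_\Lambda$, the set $K_\Lambda$ has nonempty interior,
$\clo(\Lambda)$ is the complement of that interior, and
$S_\Lambda=\partial K_\Lambda$. So $S_\Lambda$ is a locally convex hypersurface.
\item Suppose that $x\in\clo(\Lambda)\cap\clo(\Lambda')$ with
$\Lambda\ne\Lambda'$. By \eqref{half}, $\Lambda\cap B$ and $\Lambda'\cap B$ are
opposite half-balls. So $S_\Lambda$ and $S_{\Lambda'}$ coincide near $x$.
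\end{enumerate}

Thus $S=\bigcup S_\Lambda$ is a properly embedded hypersurface in the interior of
$X$, invariant under $\Gamma$ and the flow. It covers a closed hypersurface of $M$,
defined without any choice. Decompose $M$ along it. The pieces are of two kinds.
\begin{itemize}
\item The manifolds $\clo(\Lambda)/\Gamma_\Lambda$. As in \cite{Ch01}, we call
them \emph{concave-cone affine manifolds}.
\item The manifolds $P/\Gamma_P$, where $P$ is a component of the closure of
$X-\bigcup\clo(\Lambda)$ and $\Gamma_P$ is its stabilizer.
\end{itemize}
By (3), a piece of the second kind has empty or convex boundary. Since $P$ is
closed in $X$, a crescent-cone of $P$ would be a crescent-cone of $X$; but $P$
misses all of these. Propositions \ref{cresc} and \ref{hopf}, applied to the cover
$P\to P/\Gamma_P$, show that $P/\Gamma_P$ is one of the pieces listed in Theorem
\ref{A}.

\begin{lem}\label{types}
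One of the following holds.
\begin{enumerate}
\item[(I)] $\Lambda$ is a lift of $\{w>0\}$, and $\clo(\Lambda)-\Lambda$ is a
nonempty open cone in the hyperplane $\ker w$, contained in an open half of it.
\item[(II)] $w>0$ on $\clo(\Lambda)$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $w(x)=0$ for some $x\in\clo(\Lambda)$. The half-ball in \eqref{half}
lies in $\{w>0\}$, so $z$ is a positive multiple of $w$. The crescent-cones
$\{w>0,\ z_j>0\}$ then converge to the half-space $\{w>0\}$, which lifts into
$\Lambda$ by Lemma \ref{convex}(2). This lift is a component of
$\dev^{-1}\{w>0\}$, so it equals $\Lambda$. The ideal face of any crescent-cone in
$\Lambda$ is ideal for $\Lambda$. This gives (I).
\end{proof}

\begin{lem}\label{ruled}
Each $x\in S_\Lambda$ lies in an open totally geodesic $2$-disk contained in
$S_\Lambda$.
\end{lem}

\begin{proof}
This is clear in case (I). In case (II), we may assume that $w(x)=1$ and work in
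the level set $\{w=1\}$, where crescent-cones appear as affine half-spaces. Let
$K=K_\Lambda\cap\{w=1\}$. It suffices to show that $x$ is not an extreme point of
$K$. For then $x$ is interior to a segment in $\partial K$, and the cone over that
segment lies in $S_\Lambda$.

Suppose that $x$ is extreme, and let $D$ be a small closed ball about $x$ in
$\{w=1\}$. Then $x$ is not in the convex hull of $K\cap\partial D$. So there is an
open affine half-space $H\ni x$ whose closure misses $K\cap\partial D$. Each
$y\in\overline H\cap\partial D$ lies in a crescent-cone $R_y\subset\Lambda$, and
$x\notin R_y$. By \eqref{cap}, the ray from $x$ through $y$ stays in $R_y$ beyond
$y$, and its direction lies in the ideal face of $R_y$.

Lifting the rays from $x$ therefore gives a continuous lift of $H$, and every
direction pointing into $H$ is ideal for the cone over $H$. This cone is a
crescent-cone containing $x$, which contradicts $x\in S_\Lambda$.
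\end{proof}

\section{Concave-cone affine manifolds}\label{susp}

In this section we show that concave-cone affine manifolds are suspensions, and
so complete the proof of Theorem \ref{A}.

\begin{prop}\label{section}
The manifold $\clo(\Lambda)/\Gamma_\Lambda$ is a generalized affine suspension over
a concave affine $(n-1)$-manifold.
\end{prop}

\begin{proof}
Define $\lambda:\Gamma_\Lambda\to\bR$ by $w\circ h(g)=e^{\lambda(g)}w$. By Lemma
\ref{homog}, $\lambda(m)=1$ for each ergodic measure carried by $\{w>0\}$. In case
(II), Lemma \ref{crit} now gives a cross-section.

In case (I), let $V=\clo(\Lambda)-\Lambda$. Its convex hull is an invariant open
convex cone in $\ker w$ that does not contain $O$. Divide by the largest linear
subspace in the closure of this cone. We obtain a sharp open convex cone $\Omega$
of some dimension $k\ge1$. Its characteristic function
\[\chi(x)=\int_{\Omega^*}e^{-\xi(x)}\,d\xi\]
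satisfies $\chi(ax)=|\det a|^{-1}\chi(x)$ for each linear automorphism $a$ of
$\Omega$ (see \cite{Vi}). Lemma \ref{homog}, with $\varphi=\chi^{-1/k}$, gives a
homomorphism $\kappa:\Gamma_\Lambda\to\bR$ such that $\kappa(m)=1$ for each ergodic
$m$ carried by $V/\Gamma_\Lambda$.

We claim that $\lambda(m)\ge0$ for these measures. Suppose that $\lambda(m)<0$, and
take $x\in V$ and $g_t\in\Gamma_\Lambda$ as in \eqref{birk}. Apply the
multiplicative ergodic theorem \cite{Os} to parallel transport along the flow. It
gives a splitting $\bR^n=E\oplus E'$, where $E$ carries the exponents $\le0$ and
$E'$ the positive ones. Thus
\[\limsup_{t\to+\infty}\frac1t\log|h(g_t)v|\le0\quad(v\in E),\qquad
\lim_{t\to-\infty}h(g_t)v=0\quad(v\in E').\]
We have $w(h(g_t)v)=e^{\lambda(g_t)}w(v)$ and $\lambda(g_t)/t\to-\lambda(m)>0$.
Hence $E\subset\ker w$, and there is $v\in E'$ with $w(v)=1$.

As $t\to-\infty$, the points $y_t=v+e^tx$ of $\Lambda$ converge to $v\in\Lambda$.
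Also
\[g_ty_t=h(g_t)v+g_t\Phi_t(x)\]
has a subsequence converging in $\clo(\Lambda)=\Lambda\cup V$. Since
$\lambda(g_t)\to-\infty$, this contradicts the properness of the action. The claim
follows.

Choose $\epsilon>0$ with $\epsilon|\kappa(m)|<1$ for all invariant $m$. Then
$\lambda+\epsilon\kappa$ is positive on every ergodic measure, and Lemma \ref{crit}
gives a cross-section.

In both cases the interior of the cross-section is covered by the level set
$\{w=1\}$ in the interior of $\clo(\Lambda)$, and the covering transformations are
affine. The crescent-cones cut this level set in affine half-spaces with dense
union. So the cross-section is concave affine.
\end{proof}

Section \ref{decomp} and Proposition \ref{section} together prove Theorem \ref{A}.

\begin{rem}\label{three}
Let $n=3$, and let $\partial M$ be empty or totally geodesic. Then all pieces have
totally geodesic boundary, and the $1$-convex ones are convex. In case (II) the
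cross-section is a compact affine surface with geodesic boundary. In case (I) its
interior is covered by an open hemisphere, and such surfaces are classified in
\cite[Theorem 11.3]{Ch01}. This recovers the list in Theorem A of \cite{Ch01}.
\end{rem}

\section{Radiant affine tori without cross-sections}\label{tori}

In this section we prove Theorem \ref{B}. We glue bricks built from different
planar fans on the same set of vectors. The fans are chosen so that a positive
sum of closed orbits is null-homologous.

Let $n\ge5$, and define vectors in $\bR^2$ by
\[v_1=(1,2),\quad v_2=(1,0),\quad v_3=(-1,-1),\quad v_4=(n-3)(-1,1),\]
and $v_j=(1,1)$ for $5\le j\le n$. Let $\pi:\bR^n\to\bR^2$ send $e_i$ to $v_i$.
Write $2^t=\mathrm{diag}(2^{t_1},\dots,2^{t_n})$, and put
\[H=\{2^t:t\in\ker\pi\},\qquad G=\{2^t:t\in\bZ^n\cap\ker\pi\}.\]
Then $H/G$ is an $(n-2)$-torus.

A \emph{fan} will be a cyclic list of indices whose vectors go once clockwise
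around the origin, in steps of angle strictly between $0$ and $\pi$. For each
$j\ge5$ we use the three fans
\[(1,j,2,3),\qquad(1,j,2,3,4),\qquad(2,3,4).\]
Given a fan $\Sigma$, let $P(\Sigma)$ be the set of $x\in[0,\infty)^n$ whose zero
set $Z(x)=\{i:x_i=0\}$ is empty, one index of $\Sigma$, or two consecutive indices
of $\Sigma$. Let $D(\Sigma)$ be the set of $x\in[0,1]^n$ whose coordinates all
equal $1$ outside some pair of consecutive indices. It is a cycle of squares
around $\one=(1,\dots,1)$. So it is a polygon with one side $\{x_i=0\}$ for each
$i\in\Sigma$.

The next lemma is the familiar description of the nonnegative part of a toric
surface (see \cite[Chapter 4]{Fu}).

\begin{lem}\label{brick}
The action map $H\times D(\Sigma)\to P(\Sigma)$ is a homeomorphism.
\end{lem}

\begin{proof}
The group $H$ acts freely, since the vectors $v_i$, $i\in Z(x)$, are independent.
The orbits with a given zero set $Z$ are classified by
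\[\xi(x)=-\sum_{i\notin Z}(\log_2x_i)v_i\ \in\ \bR^2/\langle v_i:i\in Z\rangle.\]
On the points of $D(\Sigma)$ with zero set $Z$, the map $\xi$ is bijective. For
$Z=\emptyset$, this holds because the cones of the fan tile $\bR^2$. For $Z=\{i\}$,
it holds because the two neighbors of $v_i$ lie on opposite sides of $\bR v_i$. For
a pair it is trivial.

So the action map is a continuous bijection of $n$-manifolds with boundary that
matches the boundaries. Invariance of domain, applied to the doubles, finishes
the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Write $|x|=(|x_1|,\dots,|x_n|)$. For $j\ge5$, let $X_j$ be the set of $x\in\bR^n$
such that $x_l>0$ for all $l\ge5$, $l\ne j$, and one of the following holds:
\begin{enumerate}
\item[(a)] $x_3\ge0$, $x_j\ge0$, and $|x|\in P(1,j,2,3)$;
\item[(b)] $x_3\ge0$, $x_j\le0$, and $|x|\in P(1,j,2,3,4)$;
\item[(c)] $x_3\le0$, $x_j\le0$, and $|x|\in P(2,3,4)$.
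\end{enumerate}
The coordinates $x_3$ and $x_j$ never vanish together on $X_j$. The index $j$ has
the same neighbors $1,2$ in the fans of (a) and (b). So these two parts, and their
polygons, agree along $x_j=0$. Likewise $3$ has the same neighbors $2,4$ in (b) and
(c), so those parts agree along $x_3=0$, $x_j<0$.

Hence $X_j$ is open in $\bR^n$ except along the two sets
\[\partial^\pm=\{x:\ x_3=0,\ (x_1,x_2)\ne(0,0),\ \pm x_4>0,\ x_l>0
\text{ for all }l\ge5\}.\]
Near these sets it coincides with the half-space $x_3\ge0$. Note that
$\partial^\pm$ do not depend on $j$.

By Lemma \ref{brick}, $X_j\cong H\times F_j$, where $F_j$ is a compact surface tiled
by reflected copies of the three polygons. There is one copy of each polygon for
each choice of signs of $x_1,x_2,x_4$. So $F_j$ consists of eight quadrilaterals,
eight pentagons and eight triangles. Four polygons meet at each interior vertex
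and two at each boundary vertex. A $k$-gon therefore contributes $1-k/4$ to the
Euler characteristic, and $\chi(F_j)=0$. The pentagons form a connected set, and
every other polygon is adjacent to one of them. As $F_j$ has two boundary circles,
it is an annulus.

Thus $M_j=X_j/G$ is a radiant affine manifold homeomorphic to
$T^{n-1}\times[0,1]$, with totally geodesic boundary $\partial^\pm/G$. Let $\rho$ be
the diagonal map that changes the signs of $x_3$ and $x_4$. It commutes with $H$,
exchanges $\partial^+$ and $\partial^-$, and reverses the side $x_3>0$. For
$5\le j<n$, glue $\partial^+/G$ in $M_j$ to $\partial^-/G$ in $M_{j+1}$ by $\rho$.
This gives a radiant affine structure on $T^{n-1}\times[0,1]$.

Gluing the two remaining boundary components by $\rho$ gives a closed radiant
affine manifold. It is a principal $H/G$-bundle, with a section, over a cycle of
annuli. It is orientable since $\det\rho=1$, so it is $T^n$. In both cases the
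holonomy is diagonal. Let $M$ be either of these two manifolds.

The torus $H/G$ acts on $M$. For $k\in\bZ^n\cap\ker\pi$, the loop
$t\mapsto2^{tk}x$, $0\le t\le1$, has a homology class $[k]$. This class is additive
in $k$ and independent of $x\in M$. If $k_l=1$ for all $l\notin Z(x)$, the loop is
$t\mapsto2^tx$, a closed orbit of the radial flow.

Put $N=2n-6$. Then
\[\pi(\one)=(0,N)=N(v_1+v_3)=N(v_j-v_2)=Nv_2+2v_4.\]
Therefore $\ker\pi$ contains the integer vectors
\[k^{13}=\one-Ne_1-Ne_3,\quad k^{j2}=\one-Ne_j+Ne_2,\quad
k^{24}=\one-Ne_2-2e_4.\]
The zero sets $\{1,3\}$, $\{j,2\}$ and $\{2,4\}$ occur in parts (a), (b) and (c) of
$X_j$ respectively. So each of the classes $[k^{13}]$, $[k^{j2}]$, $[k^{24}]$ is
represented by a closed orbit. But
\[k^{13}+\sum_{j=5}^nk^{j2}+(n-3)k^{24}=0.\]
For $n=5$ this reads
\[(-3,1,-3,1,1)+(1,5,1,1,-3)+2(1,-3,1,-1,1)=0.\]
A total cross-section has positive intersection number with every closed orbit.
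Hence none exists.
\end{proof}

\section{Radiant affine $4$-manifolds with nilpotent holonomy}\label{four}

In this section we prove Theorem \ref{C}. We look for a combination of the
weights of the holonomy to which Lemma \ref{crit} applies. The facts about orbits
below are special cases of Benoist's theorem on bricks \cite{Be94}, and we include
the arguments.

A cross-section in a finite cover gives one in $M$ \cite[Appendix C]{Ch01}. So we
may assume that the holonomy lies in a connected nilpotent group. Then $\bR^4$ is a
sum of invariant \emph{blocks} $E_j$. On each block the holonomy acts by real or
complex upper triangular matrices with constant diagonal, positive in the real
case. Let $e^{\lambda_j}$ be the modulus of the diagonal entry, and let $\ell_j$ be
the last coordinate of $E_j$. Let $X$ be the universal cover.

Apply Lemma \ref{homog} to the modulus of the last nonzero coordinate in $E_j$.
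For an ergodic $m$, we get
\begin{equation}\label{weight}
\lambda_j(m)=1\quad\text{if typical points have a nonzero component in $E_j$.}
\end{equation}
This settles the case of a single block.

\subsection*{Blocks of dimensions three and one}
We show that $\lambda_1$ is positive on every ergodic measure, where $\dim E_1=3$.
By \eqref{weight}, we need only consider the flow lines lying over $E_2$.

Scaling a block commutes with the holonomy, so it defines a complete flow on $M$.
Hence such a flow line lies in a lifted half-space $\Lambda$, which is a component
of $\dev^{-1}\{\ell_2\ne0\}$. These components are locally finite, so the
stabilizer of $\Lambda$ acts cocompactly on $\clo(\Lambda)$. It acts freely and
properly on the flow line, so it is generated by an element $g$ with
$\lambda_2(g)>0$. If $\lambda_1(g)\le0$, then $\min(|\ell_1|,|\ell_2|)$ is bounded
on the $\langle g\rangle$-orbit of any compact set, hence on $\Lambda$. This is
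false. So the measure on this closed orbit satisfies
$\lambda_1(m)=\lambda_1(g)/\lambda_2(g)>0$.

\subsection*{Blocks of dimension at most two}
Now the holonomy lies in a $4$-dimensional abelian group $A=\prod A_j$. Each $A_j$
is $\bR_+$, $\bC^*$, or the group of matrices
$\left(\begin{smallmatrix}a&b\\0&a\end{smallmatrix}\right)$ with $a>0$. The group
$A$ has finitely many orbits in $\bR^4$, all with connected stabilizers. Its
universal cover $\tilde A\cong\bR^4$ acts on $M$ and on $X$. The orbits in $X$ are
the components of the inverse images of the $A$-orbits, and they form a locally
finite family.

Let $\Gamma_0\subset\tilde A$ be the kernel of the action on $M$, and let $H$ be its
linear span. A deck transformation preserving an open orbit $\Omega\subset X$
agrees on $\Omega$, hence on $X$, with an element of $\Gamma_0$. So $\Gamma_0$ acts
cocompactly on $\clo(\Omega)$. As $H/\Gamma_0$ is compact, $H$ acts properly on $X$
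modulo the kernel of its action.

List the weights $\lambda_j$ as $\mu_1,\dots,\mu_4$, each repeated $\dim E_j$ times,
and regard them also as linear forms on $H$. Let $r$ be the dimension of their
span in $H^*$. The \emph{support} of a point of $X$ is the set of indices belonging
to the blocks in which it has a nonzero component. We have three facts.
\begin{enumerate}
\item[(i)] Every linear relation among the $\mu_i|H$ holds among the numbers
$\mu_i(m)$. Indeed, in \eqref{birk} we can choose $g_t$ in $\Gamma_0$.
\item[(ii)] The $\mu_i|H$ lie in an open half-space of $H^*$. Otherwise there is a
nontrivial relation $\sum c_j\lambda_j|H=0$ with $c_j\ge0$. Then
$\prod|\ell_j|^{c_j}$ is an unbounded $H$-invariant continuous function on
$\clo(\Omega)$, contradicting cocompactness.
\item[(iii)] Every $H$-orbit has dimension at least $r$, since the weights vanish on
stabilizers by properness. So every support has at least $r$ elements.
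\end{enumerate}

If $r=1$ or $r=4$, then \eqref{weight} and these facts show that $\mu_1$ is positive
on all ergodic measures. If $r=3$, there is a relation
$\sum_{i\in I}c_i\mu_i=\sum_{i\in I'}c_i\mu_i$ on $H$, with $I,I'$ disjoint and
nonempty and $c_i>0$. Each support contains $I$ or $I'$. So
$\sum_{i\in I}c_i\mu_i$ is positive on all ergodic measures.

Suppose that $r=2$. Order the $\mu_i$ by their angle in the half-plane. If a
support contains indices $i<i'$ with $i\le3\le i'$, then $\mu_3|H$ is a nonnegative
combination of $\mu_i|H$ and $\mu_{i'}|H$. So $\mu_3$ is positive on all ergodic
measures, unless some support is $\{1,2\}$ and $\mu_2|H,\mu_3|H$ are independent.
Similarly $\mu_2$ is positive unless some support is $\{3,4\}$. The next lemma
therefore completes the proof of Theorem \ref{C}.

\begin{lem}
Suppose that $r=2$ and that $\mu_2|H,\mu_3|H$ are independent. Let $V$ and $W$ be the
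invariant planes belonging to $\{1,2\}$ and $\{3,4\}$. Then $\dev(X)$ does not meet
both $V$ and $W$.
\end{lem}

\begin{proof}
Suppose that it does. If $V$ is a complex block, its rotation by $2\pi$ fixes a
point over $W$ with trivial derivative, so it acts trivially on $X$. The same holds
with $V$ and $W$ exchanged. Hence $A$ itself acts on $X$, and $\dev$ embeds each
orbit. By (iii), all orbits have dimension at least two.

Call a lift of $\Omega_V\times(W-\{O\})$ a \emph{band}, where $\Omega_V$ is an open
orbit in $V$. We claim that the closure of a band contains no point $y$ over $W$.

Suppose that it contains one, with $\dev(y)=(0,w_0)$, and fix $v_0\in\Omega_V$.
There are $Y,Y_0\in H$ with
\[\mu_1(Y),\mu_2(Y)<0<\mu_3(Y),\mu_4(Y),\qquad\mu_i(Y_0)>0\ \text{ for all }i.\]
For large $t$, choose $s\ge0$ so that $a_t=\exp(tY-sY_0)$ satisfies
$|a_t^{-1}w_0|=1$. The points $(v_0,a_t^{-1}w_0)$ stay in a compact circle of the
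band. Their images $(a_tv_0,w_0)$ under $a_t$ converge to $y$, because
$a_tv_0\to0$. This contradicts the properness of the action of $H$, and proves the
claim.

Let $\mathcal U$ be the set of $x\in X$, with $\dev(x)=(v,w)$ and $v\ne0$, that lie
in the closure of a lift of $\{v\}\times(W-\{O\})$. It is $A$-invariant. It is open:
extend the lift of a circle in $\{v\}\times W$ to nearby circles, and scale $W$. It
contains the points over $V$ and no point over $W$. So it has a frontier point $x$,
with $\dev(x)=(v,w)$.

By local finiteness, $x$ lies in the closure of a band over some $\Omega_V$. Since
$x\notin\mathcal U$, we have $v\notin\Omega_V$. The claim gives $v\ne0$. So $\bR_+v$
is a boundary ray of $\Omega_V$, and $w\ne0$ as there are no one-dimensional orbits.
Let $Z$ be the set of $w'\in W-\{O\}$ such that the band extends continuously to
$(v,w')$. It is open, nonempty and $A$-invariant. We will show that $Z=W-\{O\}$.
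Then $x\in\mathcal U$, which is a contradiction.

This is clear if $W$ is a complex block. Otherwise $A$ is simply connected, so $H$
acts freely and properly, and $\dim H=2$. Let $\Omega_W\subset Z$ be an open orbit,
and let $\mathcal O$ be the corresponding lift of $\bR_+v\times\Omega_W$. The
quotient $\clo(\mathcal O)/H$ is a compact $1$-manifold whose interior
$\mathcal O/H$ is a line. So $\clo(\mathcal O)$ contains exactly two $2$-dimensional
orbits.

The only candidates are $\{O\}\times\Omega_W$ and the products of $\bR_+v$ with the
two boundary rays of $\Omega_W$. The claim excludes the first. Thus both rays lie
in $Z$. Hence $Z$ is closed in $W-\{O\}$, and equals it.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} T. Barbot, \emph{Vari\'et\'es affines radiales de dimension $3$},
Bull. Soc. Math. France \textbf{128} (2000), 347--389.

\bibitem{Be94} Y. Benoist, \emph{Nilvari\'et\'es projectives}, Comment. Math. Helv.
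\textbf{69} (1994), 447--473.

\bibitem{Be00} Y. Benoist, \emph{Tores affines}, Contemp. Math. \textbf{262} (2000),
1--37.

\bibitem{Ca89} Y. Carri\`ere, \emph{Autour de la conjecture de L. Markus sur les
vari\'et\'es affines}, Invent. Math. \textbf{95} (1989), 615--628.

\bibitem{Ca93} Y. Carri\`ere, \emph{Questions ouvertes sur les vari\'et\'es affines},
S\'eminaire Gaston Darboux 1991--1992, Univ. Montpellier II, 1993, 69--72.

\bibitem{Ch99} S. Choi, \emph{The convex and concave decomposition of manifolds with
real projective structures}, M\'em. Soc. Math. France \textbf{78} (1999).

\bibitem{Ch01} S. Choi, \emph{The decomposition and classification of radiant affine
$3$-manifolds}, with an appendix by T. Barbot and S. Choi, Mem. Amer. Math. Soc.
\textbf{154} (2001), no. 730; arXiv:dg-ga/9712006.

\bibitem{Ch19} S. Choi, \emph{Convex and concave decompositions of affine
$3$-manifolds}, Bull. Braz. Math. Soc., doi:10.1007/s00574-019-00152-1;
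arXiv:1411.1273.

\bibitem{FGH} D. Fried, W. Goldman and M. Hirsch, \emph{Affine manifolds with
nilpotent holonomy}, Comment. Math. Helv. \textbf{56} (1981), 487--523.

\bibitem{Fu} W. Fulton, \emph{Introduction to toric varieties}, Princeton Univ.
Press, 1993.

\bibitem{Go} W. Goldman, \emph{Geometric structures on manifolds}, Grad. Stud. Math.
\textbf{227}, Amer. Math. Soc., 2022.

\bibitem{LR} A. Leitner and J. M. Riestenberg, \emph{Projective structures on
$\mathbb T^4$ of rank $3$ and $4$}, with an appendix by W. de Graaf,
arXiv:2611.36183.

\bibitem{Os} V. I. Oseledets, \emph{A multiplicative ergodic theorem}, Trans. Moscow
Math. Soc. \textbf{19} (1968), 197--231.

\bibitem{Sc} S. Schwartzman, \emph{Asymptotic cycles}, Ann. of Math. \textbf{66}
(1957), 270--284.

\bibitem{Sm} J. Smillie, \emph{Affinely flat manifolds}, Ph.D. thesis, University of
Chicago, 1977.

\bibitem{Vi} E. B. Vinberg, \emph{The theory of convex homogeneous cones}, Trans.
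Moscow Math. Soc. \textbf{12} (1963), 340--403.

\end{thebibliography}

\end{document}
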